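\documentclass{amsart}

\newcommand{\f}{\mathbb{F}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Biend}{Biend}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{co}[theorem]{Corollary}
\newtheorem{pr}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Bicommutants and Arens regularity over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magajna proved that an algebra over a field is Arens regular if and only if it has a square-zero ideal of finite codimension. We characterize Arens regular algebras over all commutative linearly compact rings and over all commutative noetherian rings. Over a complete local noetherian ring the condition is that the ideals with Matlis reflexive quotient have zero intersection and that one of them has a square which is finitely generated over the base ring. This ideal can be chosen with cube zero, but in general not with square zero. We also remove flatness and torsionlessness from Magajna's theorem on biendomorphisms of dual modules and answer two of his questions.
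\end{abstract}

\maketitle

\section{Introduction}

The dual of a module usually has many endomorphisms that are not adjoints, so its bicommutant need not resemble that of the original module. For an $R,C$-bimodule $U$ and an injective cogenerator $Z$ of right $C$-modules, let $U^*=\Hom_C(U,Z)$. Magajna \cite{M} compared the bicommutant, or biendomorphism ring, $\Biend_R(U)$ with $\Biend_R(U^*)$. When $C$ is central in $R$, he showed that $\Biend_R(R^*)$ is the whole bidual $R^{**}$ exactly when the two products of Arens \cite{Ar} agree on $R^{**}$. If this happens for the minimal injective cogenerator $Z$, then $R$ is called {\em Arens regular}.

By \cite[Theorem 7.3]{M}, an algebra over a field is Arens regular if and only if it has an ideal $J$ of finite codimension with $J^2=0$. It is remarked in \cite{M} that this may fail over other rings. For a linearly compact base ring, \cite{M} provides a test to be applied to each functional separately (Theorem \ref{thM} below), but no structure theorem, and we know of none in the later literature.

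Our main results, Theorems \ref{thLC} and \ref{thN}, supply such a theorem over every linearly compact and every noetherian commutative ring $C$. For linearly compact $C$, let $\J$ be the set of right ideals $J$ such that $R/J$ is a linearly compact $C$-module. We will show that $R$ is Arens regular if and only if
\begin{equation}\label{main}
\bigcap_{J\in\J}J=0\quad\text{and}\quad J^2\ \text{is linearly compact for some}\ J\in\J.
\end{equation}
One can then arrange that $J^3=0$ and that $J^2$ lies in a finitely generated $C$-submodule. For noetherian $C$ the criterion is that (\ref{main}) holds, with two-sided ideals, after extending scalars to each of the completions $\hat C_\m$. A square-zero ideal can be found in $\J$ when $C$ is artinian, which recovers Magajna's theorem. Already over the $p$-adic integers this is no longer so.

The proof over a field uses Baire's theorem to bound the ranks of the forms $(x,y)\mapsto\rho(xy)$, $\rho\in R^*$, and then studies a space of matrices of bounded rank, in the spirit of Flanders \cite{Fl}. Over rings there is no such bound (Remark \ref{resharp}). We use instead a theorem on locally linearly dependent homomorphisms (Theorem \ref{thAm}), which over a field goes back to Amitsur \cite{Am} and Larson \cite{L}. Locally scalar maps over commutative rings were studied by Hadwin and Kerr \cite{HK}. Our proof rests on an analogue for modules of B\'ar\'any's colourful Carath\'eodory theorem \cite{Ba}.

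Before turning to Arens products we strengthen the other principal result of \cite{M}, its Theorem 3.1. It states that a faithful module $U$ satisfies
\begin{equation}\label{in1}\Biend_R(U)\subseteq\Biend_R(U^*)\end{equation}
if $U$ is torsionless and $TU=U$ for the trace ideal $T$, and that it satisfies
\begin{equation}\label{in2}\Biend_R((U^*)^G)\subseteq\Biend_R(U)\end{equation}
if $U$ is flat and $G\subseteq U^*$ is separating for $R$. We will see that $TU=U$ alone implies (\ref{in1}). We also determine the left side of (\ref{in2}) exactly, for every module $U$ and suitable $G$, and deduce (\ref{in2}). The method here comes from the model theory of modules: we use Herzog's criterion for the vanishing of tensors \cite{H}, and the description of biendomorphisms by definable relations is due to Burke and Prest \cite{BP} (see also \cite{Pr}). Finally, the Problem in \cite[Section 3]{M} asks whether the exponent $G$ can always be dropped when $R$ is a commutative noetherian algebra over a field $\f$. This is so for $\f[x]$ by \cite{M0}. We will show that it fails for $\f[x,y]$.

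\section{Preliminaries}

Rings and modules are unital. A {\em $C$-algebra} is a ring with $C$ as a unital subring of its center. For a $C$-module $X$ put $X^*=\Hom_C(X,Z)$ and $X^{**}=\Hom_{C'}(X^*,Z)$, where $C'=\End_C(Z)$. Elements of $X^*$ are called functionals. Since $Z$ is an injective cogenerator, functionals extend from submodules, and an element outside a submodule is separated from it by a functional. We use both facts without comment.

{\em Except in Section 3, $C$ is commutative and $Z$ is its minimal injective cogenerator, the injective hull of $\bigoplus_\m C/\m$, where $\m$ runs over the maximal ideals.}

For a $C$-algebra $R$ and $\rho\in R^*$ write $(\rho x)(y)=(y\rho)(x)=\rho(xy)$. The Arens products of $s,t\in R^{**}$ are given by
\begin{equation}\label{ap}
(s\cdot t)(\rho)=s\big(x\mapsto t(\rho x)\big),\qquad
(s\diamond t)(\rho)=t\big(y\mapsto s(y\rho)\big).
\end{equation}

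A module is {\em linearly compact} if every family of cosets of submodules with the finite intersection property has nonempty intersection. Such modules are closed under submodules, quotients and extensions, they include the artinian modules, and they contain no infinite direct sums of nonzero submodules (see \cite[\S19]{La}). We call a submodule $N\subseteq M$ {\em cocompact} if $M/N$ is linearly compact. Finite intersections of cocompact submodules are cocompact. We need two known theorems.

\begin{theorem}[\'Anh \cite{A}, M\"uller \cite{Mu}]\label{thD}
Let $C$ be linearly compact as a module over itself. Then $C$ has finitely many maximal ideals, $Z$ is linearly compact and $\End_C(Z)=C$. A $C$-module $M$ is linearly compact if and only if it is reflexive, and then $M^*$ is linearly compact.
\end{theorem}

Over such a ring, finitely generated modules are therefore linearly compact and kernels of functionals are cocompact. Examples are artinian rings, complete local noetherian rings and maximal valuation rings.

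\begin{theorem}[{\cite[Theorem 6.7]{M}}]\label{thM}
If $C$ is linearly compact, a $C$-algebra $R$ is Arens regular if and only if the $C$-module $\rho R$ is linearly compact for every $\rho\in R^*$.
\end{theorem}

The next lemma records two standard consequences of linear compactness.

\begin{lemma}\label{le0}
Let $C$ be linearly compact and $M$ a linearly compact $C$-module.

(i) If $\varphi\in M^*$ vanishes on the intersection of a downward directed family of submodules $M_\alpha$, then it vanishes on some $M_\alpha$.

(ii) There are finitely many functionals on $M$ whose common kernel is contained in a finitely generated submodule of $M$.
\end{lemma}

\begin{proof}
(i) The module $Z$ has finitely many simple submodules, and each nonzero submodule contains one of them. If all $\varphi(M_\alpha)$ are nonzero, then by directedness they have a common element $e\ne0$. The cosets $M_\alpha\cap\varphi^{-1}(e)$ have the finite intersection property, so $\varphi$ takes the value $e$ on $\bigcap M_\alpha$, a contradiction.

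(ii) Otherwise we can choose recursively $m_n\in\bigcap_{i<n}\ker\omega_i$ outside $\sum_{i<n}Cm_i$, and then $\omega_n\in M^*$ with $\omega_n(m_n)\ne0$ and $\omega_n(m_i)=0$ for $i<n$. The image of $(\omega_n):M\to Z^\bn$ then contains an infinite direct sum, which is impossible.
\end{proof}

\section{Biendomorphisms of arbitrary modules}

In this section, which is not used later, $R$ and $C$ are arbitrary rings, $U$ is an $R,C$-bimodule and $Z$ is any injective cogenerator of right $C$-modules. The dual $U^*$ is a right $R$-module by $(\rho r)(u)=\rho(ru)$. A biendomorphism of a module is an additive map commuting with all its endomorphisms. Each $b\in\Biend_R(U)$ is $C$-linear, and we identify $b$ with its adjoint $b^*$, acting coordinatewise on any power of $U^*$.

A subgroup of $U^n$ is {\em definable} (by a positive primitive formula) if it has the form
$$\Phi(p,q)=\{pw:\ w\in U^k,\ qw=0\},$$
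where $p$ and $q$ are matrices over $R$ of sizes $n\times k$ and $l\times k$. By injectivity of $Z$, a functional on $U^k$ vanishes on $\ker q$ if and only if it factors through $q$. Writing elements of $(U^*)^n$ as rows, we obtain
\begin{equation}\label{ann}
\Phi(p,q)^\perp=\{\omega\in(U^*)^n:\ \omega p\in(U^*)^lq\}.
\end{equation}

\begin{de}
Let $D(U)$ be the set of additive maps $b:U\to U$ whose graph is a union of definable subgroups of $U^2$. A nonempty set $G\subseteq U^*$ is {\em detecting} if $\bigcap_{\rho\in G}\ker\rho$ contains no nonzero definable subgroup of $U$.
\end{de}

Definable subgroups are invariant under endomorphisms, so $D(U)\subseteq\Biend_R(U)$. Note that $D(U)$ does not depend on $C$ or $Z$. The set $G=U^*$ is always detecting. If $U$ is flat, then for $n=1$ we have $\Phi(p,q)=IU$ with $I=\{pr:r\in R^k,\ qr=0\}$. Hence in this case every $G$ which is separating for $R$ (meaning that $Gr=0$ implies $r=0$) is detecting.

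The following lemma is a form of Herzog's criterion \cite{H}.

\begin{lemma}\label{leH}
Let $V$ be a right $R$-module and $v_1,\ldots,v_n\in V$. There is a $C$-submodule $\Gamma\subseteq U^n$, which is a union of definable subgroups, such that
$$\{(f(v_1),\ldots,f(v_n)):\ f\in\Hom_R(V,U^*)\}=\Gamma^\perp.$$
\end{lemma}

\begin{proof}
Let $\Gamma$ be the kernel of $U^n\to V\otimes_RU$, $u\mapsto\sum v_i\otimes u_i$. The equality follows from $\Hom_R(V,U^*)=(V\otimes_RU)^*$ and the injectivity of $Z$. Extend $v=(v_1,\ldots,v_n)$ to a generating family of $V$, and tensor the resulting free presentation with $U$. By right exactness, for each $u\in\Gamma$ there are $z\in V^l$, matrices $p,q$ with $vp+zq=0$, and $w\in U^k$ with $u=pw$ and $qw=0$. Then $u\in\Phi(p,q)\subseteq\Gamma$.
\end{proof}

Recall that the trace ideal $T$ of $U$ is the sum of the images of all $f\in\Hom_R(U,R)$.

\begin{theorem}\label{thB}
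Let $U$ be any $R,C$-bimodule.

(i) $D(U)\subseteq\Biend_R((U^*)^G)$ for every nonempty set $G$. If $G\subseteq U^*$ is detecting, then
$$\Biend_R((U^*)^G)=D(U)\subseteq\Biend_R(U).$$

(ii) Suppose that $TU=U$, or that each finite subset of $U$ is fixed pointwise by an endomorphism which factors through a finitely presented module. Then
$$\Biend_R(U)=D(U)\subseteq\Biend_R(U^*).$$
\end{theorem}

\begin{proof}
(i) Put $V=(U^*)^G$ and let $b\in D(U)$. It suffices to show that $f(b^*v)=b^*f(v)$ for $v\in V$ and $f\in\Hom_R(V,U^*)$. Given $u\in U$, choose $\Phi=\Phi(p,q)$ containing $(u,bu)$ and contained in the graph of $b$. Every coordinate of $(b^*v,-v)$ annihilates $\Phi$, so $(b^*v,-v)p\in V^lq$ by (\ref{ann}). Applying $f$ and (\ref{ann}) again, we get $(f(b^*v),-f(v))\in\Phi^\perp$. Evaluation at $(u,bu)$ gives $f(b^*v)(u)=f(v)(bu)$, as required.

Now let $G$ be detecting and put $\gamma=(\rho)_{\rho\in G}\in V$. The set $\{f(\gamma):f\in\Hom_R(V,U^*)\}$ contains $G$. Thus the submodule which Lemma \ref{leH} associates with $\gamma$ is zero, and the set is all of $U^*$.

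Let $s\in\Biend_R(V)$. Let $\iota$ and $\pi$ be the injection and the projection of one coordinate, and put $s_0=\pi s\iota$. Since $s$ commutes with $\iota f$, we have $fs=s_0f$ for all $f\in\Hom_R(V,U^*)$. In particular $s$ acts as $s_0$ in each coordinate. Lemma \ref{leH}, applied to $(s\gamma,-\gamma)$, gives a $C$-submodule $\Gamma\subseteq U^2$, a union of definable subgroups, with
$$\Gamma^\perp=\{(s_0\omega,-\omega):\ \omega\in U^*\}.$$
If $(0,u)\in\Gamma$, all functionals vanish at $u$, so $u=0$. If $\omega$ annihilates the first projection of $\Gamma$, then $(\omega,0)\in\Gamma^\perp$, so $\omega=0$. Hence this projection is $U$. Thus $\Gamma$ is the graph of some $b\in D(U)$, and $s_0=b^*$.

(ii) Let $b\in\Biend_R(U)$ and $u\in U$. We need a definable subgroup that contains $(u,bu)$ and lies in the graph of $b$. If $TU=U$, write $u=\sum f_i(u_i)v_i$ with $f_i\in\Hom_R(U,R)$ and $u_i,v_i\in U$. For $w\in U$ the map $b$ commutes with $x\mapsto f_i(x)w$, so $b(f_i(u_i)w)=f_i(bu_i)w$. We may therefore take
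$$\Big\{\Big(\sum f_i(u_i)w_i,\ \sum f_i(bu_i)w_i\Big):\ w_i\in U\Big\}.$$
In the second case choose a finitely presented $P$ and homomorphisms $g:U\to P$, $h_0:P\to U$ such that $h_0g$ fixes $u$ and $bu$. The subgroup $\{(hgu,hgbu):h\in\Hom_R(P,U)\}$ is definable, because the maps $h$ correspond to the solutions of a finite system $qw=0$. It contains $(u,bu)$, and it lies in the graph since $b$ commutes with each $hg$.
\end{proof}

Theorem \ref{thB} contains both parts of \cite[Theorem 3.1]{M}. It also settles the question in \cite[Remark 4.4]{M}, whether the hypothesis $C'=C$ is needed for (\ref{in1}) in \cite[Corollary 4.3]{M}. There $U$ is a direct summand of a module in which every finite subset lies in a finitely related summand. A finitely related module is the direct sum of a finitely presented module and a free one, so part (ii) applies and the hypothesis is not needed.

We now answer the Problem of \cite[Section 3]{M}.

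\begin{pr}\label{prC}
Let $C=Z=\f$ be any field and $R=\f[x,y]$. There is an $R$-module $U$, annihilated by $(x,y)^3$, such that $\Biend_R(U^*)\not\subseteq\Biend_R(U)$.
\end{pr}

\begin{proof}
Let $M$ be a vector space with basis $e_0,e_1,\ldots$ and coordinate functionals $\lambda_i$. Define $ae_i=e_{i+1}$, $be_{i+1}=e_i$ and $be_0=0$. On $U=M^4$ let
\begin{align*}
x(m_0,m_1,m_2,m_3)&=(0,m_0,0,m_1+am_2),\\
y(m_0,m_1,m_2,m_3)&=(0,0,m_0,am_1+bm_2).
\end{align*}
These operators commute, and all products of three of them vanish. Let $\iota:M^*\to U^*$ be the injection of the first coordinate and $\pi:U^*\to M^*$ the projection on the last. Then $x^2$, $xy$ and $y^2$ act on $U^*$ as $\iota\pi$, $\iota a^*\pi$ and $\iota b^*\pi$.

Let $g\in\End_R(U^*)$. Since $g$ commutes with these three operators, there is a linear map $g_0$ on $M^*$, commuting with $a^*$ and $b^*$, such that $g\iota=\iota g_0$ and $\pi g=g_0\pi$. The adjoint of $a^i(1-ab)$ is $\omega\mapsto\omega(e_i)\lambda_0$, so $(g_0\omega)(e_i)\lambda_0=\omega(e_i)g_0\lambda_0$ for all $\omega$ and $i$. Evaluation at $e_0$ shows that $g_0$ is the scalar $(g_0\lambda_0)(e_0)$.

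Consequently $\iota h\pi\in\Biend_R(U^*)$ for every linear map $h$ on $M^*$. Choose $h\ne0$ vanishing on all $\lambda_i$. Then $h$ is not an adjoint, hence neither is $\iota h\pi$.
\end{proof}

\section{Local linear dependence}

{\em In Sections 4--6 the ring $C$ is commutative and linearly compact, unless stated otherwise.} The following selection lemma will take the place of arguments by dimension.

\begin{lemma}\label{leCar}
Let $M$ be a linearly compact module and $P_1,P_2,\ldots$ subsets of $M$. If $s$ lies in the submodule generated by $P_n$ for every $n$, then $s$ is a finite sum $\sum_nc_nf_n$ with $c_n\in C$ and $f_n\in P_n$, in which each index $n$ occurs at most once.
\end{lemma}

\begin{proof}
Let $Q_N$ be the set of such sums involving only indices $n\geq N$, and let $Q=\bigcap_NQ_N$. Then $Q$ is a submodule. Indeed, it is closed under multiplication by scalars. Given $q,q'\in Q$ and $N$, we can represent $q$ with indices in some interval $[N,N')$ and then $q'$ with indices $\geq N'$, so that $q+q'\in Q_N$.

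Suppose that $s\notin Q$, and choose $\varphi\in M^*$ with $\varphi(Q)=0$ and $\varphi(s)\ne0$. Each $P_n$ contains an element $f_n$ with $\varphi(f_n)\ne0$. The submodules $M_N=\sum_{n\geq N}Cf_n$ decrease and $M_N\subseteq Q_N$. Thus $\varphi$ vanishes on $\bigcap M_N$ but on no $M_N$, contrary to Lemma \ref{le0}(i).
\end{proof}

\begin{theorem}\label{thAm}
Let $Y,W$ be arbitrary $C$-modules and $a_0,\ldots,a_k\in\Hom_C(Y,W)$. If
$$a_0y\in Ca_1y+\cdots+Ca_ky\quad\text{for all}\ y\in Y,$$
then $a_0+c_1a_1+\cdots+c_ka_k$ has linearly compact range for some $c_1,\ldots,c_k\in C$.
\end{theorem}

\begin{proof}
For $c=(c_0,\ldots,c_k)\in C^{k+1}$ write $a_c=\sum c_ia_i$. The set
$$I=\{c_0:\ c\in C^{k+1},\ a_c(Y)\ \text{is linearly compact}\}$$
is an ideal, and we must show that $I=C$. Suppose not. Then there is a nonzero $z\in Z$ with $Iz=0$. Put $s=(z,0,\ldots,0)\in Z^{k+1}$ and
$$[\sigma,y]=(\sigma(a_0y),\ldots,\sigma(a_ky))\in Z^{k+1}\qquad(\sigma\in W^*,\ y\in Y).$$

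We claim that, whenever $F\subseteq W$ is finitely generated and $Y_1\subseteq Y$ is cocompact, $s$ is a linear combination of elements $[\sigma,y]$ with $\sigma(F)=0$ and $y\in Y_1$. To see this, consider a functional on $Z^{k+1}$ annihilating all these elements. Since $\End_C(Z)=C$, it is given by some $c\in C^{k+1}$, and $\sigma(a_cY_1)=0$ whenever $\sigma(F)=0$. Hence $a_c(Y_1)\subseteq F$. As $F$ and $Y/Y_1$ are linearly compact, so is $a_c(Y)$. Thus $c_0\in I$, and the functional annihilates $s$. This proves the claim.

Using the claim, choose finite sets $P_n\subseteq W^*\times Y$ recursively, so that $s$ is a linear combination of the $[\sigma,y]$ with $(\sigma,y)\in P_n$. At step $n$ let $F$ be generated by all $a_iy$, and let $Y_1$ be the common kernel of all $\sigma a_i$, where $(\sigma,y)$ runs over $P_1\cup\cdots\cup P_{n-1}$. Then
\begin{equation}\label{orth}
[\sigma,y']=0\quad\text{if}\ (\sigma,y)\in P_n,\ (\sigma',y')\in P_{n'}\ \text{and}\ n\ne n'.
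\end{equation}
By Lemma \ref{leCar}, applied in $Z^{k+1}$, $s$ is a finite sum $\sum_nd_n[\sigma_n,y_n]$ with $d_n\in C$ and $(\sigma_n,y_n)\in P_n$. Put $\sigma=\sum\sigma_n$ and $y=\sum d_ny_n$, summing over the same indices. By (\ref{orth}) we have $[\sigma,y]=s$. So $\sigma$ annihilates $a_1y,\ldots,a_ky$ but not $a_0y$, contrary to the hypothesis.
\end{proof}

\begin{re}
Theorem \ref{thAm} holds over no other commutative rings. Suppose that a system $c\equiv c_\alpha \pmod{I_\alpha}$ in $C$ is finitely solvable but not solvable. Take $Y=W=\bigoplus_\alpha(C/I_\alpha)^{(\bn)}$ and $a_1=1$, and let $a_0$ act as $c_\alpha$ on the summand with index $\alpha$. Then $a_0y\in Cy$ for all $y$, while the range of $a_0-c$ contains an infinite direct sum for every $c\in C$.
\end{re}

\section{Regular bilinear maps}

Let $\theta:X\times Y\to W$ be a $C$-bilinear map. For subsets $A\subseteq X$ and $B\subseteq Y$, denote by $\theta(A,B)$ the submodule generated by the values of $\theta$ on $A\times B$. We call $\theta$ {\em regular} if
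$$K_\rho=\{x\in X:\ \rho\theta(x,Y)=0\}$$
is cocompact in $X$ for every $\rho\in W^*$. This condition is symmetric in $X$ and $Y$, since $Y/\{y:\rho\theta(X,y)=0\}$ embeds in $(X/K_\rho)^*$. It passes to restrictions of $\theta$ to submodules of $X$ and $Y$.

A {\em diagonal system} of length $n\geq0$ consists of $\rho\in W^*$ and pairs $(x_i,y_i)\in X\times Y$, $1\leq i\leq n$, such that $\rho\theta(x_i,y_j)\ne0$ exactly when $i=j$. An {\em extension} of it is a diagonal system of length $n+1$ with the same first $n$ pairs, whose functional agrees with $\rho$ on all $\theta(x_i,y_j)$ with $i,j\leq n$.

\begin{lemma}\label{leDiag}
A regular bilinear map has a diagonal system with no extension.
\end{lemma}

\begin{proof}
Otherwise, starting from length $0$, we obtain an infinite sequence of successive extensions, with functionals $\rho_n$. These define a functional on the submodule generated by all $\theta(x_i,y_j)$, which extends to some $\rho\in W^*$. The map $x\mapsto(\rho\theta(x,y_j))_j$ from $X$ to $Z^\bn$ factors through $X/K_\rho$. Its image contains an infinite direct sum, generated by the images of the $x_i$. This contradicts regularity.
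\end{proof}

\begin{theorem}\label{thBil}
Let $\theta:X\times Y\to W$ be regular, and consider the submodules
\begin{align*}
X_c&=\{x\in X:\ \theta(x,Y)\ \text{is linearly compact}\},\\
Y_c&=\{y\in Y:\ \theta(X,y)\ \text{is linearly compact}\}.
\end{align*}

(i) $X_c$ is cocompact in $X$ and $Y_c$ is cocompact in $Y$.

(ii) There are submodules $X_1$ and $Y_1$, obtained by intersecting $X_c$ and $Y_c$ with the kernels of finitely many functionals on $X$ and $Y$, such that $\theta(X_1,Y_1)$ is linearly compact.
\end{theorem}

\begin{proof}
(i) Let $\rho$, $(x_i,y_i)_{i\leq n}$ be a diagonal system with no extension. The submodule
$$X_0=\{x\in X:\ \rho\theta(x,y_j)=0\ \text{for}\ 1\leq j\leq n\}$$
is cocompact. Fix $x_0\in X_0$. Let $F$ be generated by the $\theta(x_i,y_j)$ with $0\leq i\leq n$ and $1\leq j\leq n$, and let
$$Y_0=\{y\in Y:\ \rho\theta(x_i,y)=0\ \text{for}\ 0\leq i\leq n\}.$$
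We claim that
\begin{equation}\label{loc}
\theta(x_0,y)\in F+\sum_{i=1}^nC\theta(x_i,y)\quad\text{for all}\ y\in Y_0.
\end{equation}
If this fails for some $y$, choose $\sigma\in W^*$ which annihilates the right side but not $\theta(x_0,y)$. Then $\rho+\sigma$ agrees with $\rho$ on $F$. It vanishes on $\theta(x_0,y_j)$ and $\theta(x_i,y)$ for $1\leq i,j\leq n$, and it does not vanish on $\theta(x_0,y)$. So $\rho+\sigma$ and the new pair $(x_0,y)$ give an extension, a contradiction.

By (\ref{loc}), Theorem \ref{thAm} applies to the maps $Y_0\to W/F$, $y\mapsto\theta(x_i,y)+F$. It gives $x=x_0+\sum_{i=1}^nc_ix_i$ such that $\theta(x,Y_0)$ has linearly compact image in $W/F$. Since $F$ and $Y/Y_0$ are linearly compact, $x\in X_c$. We have shown that
$$X_0\subseteq X_c+\sum_{i=1}^nCx_i.$$
Thus $X/X_c$ has a finitely generated submodule with linearly compact quotient, so it is linearly compact. The assertion about $Y_c$ follows by symmetry.

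(ii) Now let $\rho$, $(x_i,y_i)_{i\leq n}$ be a diagonal system with no extension for the restriction of $\theta$ to $X_c\times Y_c$. The module
$$L=\sum_{i=1}^n\big(\theta(x_i,Y)+\theta(X,y_i)\big)$$
is linearly compact. Let $X_1$ consist of the $x\in X_c$ with $\rho\theta(x,y_i)=0$ for all $i$, and $Y_1$ of the $y\in Y_c$ with $\rho\theta(x_i,y)=0$ for all $i$. Suppose that $\theta(x,y)\notin L$ for some $x\in X_1$ and $y\in Y_1$. Choose $\sigma\in W^*$ with $\sigma(L)=0$ and $\sigma\theta(x,y)\ne0$. The functionals $\rho$ and $\rho+\sigma$ agree on $L$, and at least one of them is nonzero at $\theta(x,y)$. That one, with the pair $(x,y)$, gives an extension. This contradiction shows that $\theta(X_1,Y_1)\subseteq L$.
\end{proof}

\section{Arens regularity for algebras over linearly compact rings}

Linear compactness and finite generation will always refer to the $C$-module structure.

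\begin{theorem}\label{thLC}
Let $C$ be a commutative linearly compact ring, $R$ a $C$-algebra and $\J$ the set of cocompact right ideals of $R$. The following are equivalent:

(i) $R$ is Arens regular.

(ii) $\bigcap_{J\in\J}J=0$, and there is $J\in\J$ such that $J^3=0$ and $J^2$ is contained in a finitely generated $C$-submodule of $R$.

(iii) $\bigcap_{J\in\J}J^2=0$, and $J^2$ is linearly compact for some $J\in\J$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) For $\rho\in R^*$ the set $K_\rho=\{x:\rho(xR)=0\}$ is a right ideal contained in $\ker\rho$, and $R/K_\rho\cong\rho R$. By Theorem \ref{thM}, $K_\rho\in\J$. Hence $\bigcap_{J\in\J}J=0$, and the multiplication of $R$ is a regular bilinear map. By Theorem \ref{thBil}(i) the submodule
$$S=\{x\in R:\ xR\ \text{and}\ Rx\ \text{are linearly compact}\}$$
is cocompact. It is a right ideal, since $xrR\subseteq xR$ and $Rxr$ is a homomorphic image of $Rx$. Let $\rho_1,\ldots,\rho_k$ be all the functionals occurring in Theorem \ref{thBil}(ii), and put $J_0=S\cap\bigcap_iK_{\rho_i}$. Then $J_0\in\J$ and $J_0^2$ is linearly compact.

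By Lemma \ref{le0}(ii) there are $\omega_1,\ldots,\omega_l\in R^*$ and $f_1,\ldots,f_n\in J_0^2$ such that
$$J_0^2\cap\bigcap_i\ker\omega_i\subseteq F:=Cf_1+\cdots+Cf_n.$$
The right ideal $J_1=J_0\cap\bigcap_iK_{\omega_i}$ belongs to $\J$ and satisfies $J_1^2\subseteq J_0^2\cap J_1\subseteq F$. Finally, let $J=\{x\in J_1:Fx=0\}$, again a right ideal. The module $J_1/J$ embeds in $\bigoplus_if_iR$, which is linearly compact because $f_i\in S$. Thus $J\in\J$, $J^2\subseteq F$ and $J^3\subseteq FJ=0$.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i) Fix $J_0\in\J$ with $J_0^2$ linearly compact, and let $\rho\in R^*$. The squares of the members of $\J$ contained in $J_0$ form a downward directed family of submodules of $J_0^2$ with zero intersection. By Lemma \ref{le0}(i), $\rho(J^2)=0$ for some $J\in\J$. Then $\rho J\subseteq J^\perp\cong(R/J)^*$, which is linearly compact, and $\rho R/\rho J$ is a quotient of $R/J$. So $\rho R$ is linearly compact, and Theorem \ref{thM} applies.
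\end{proof}

Condition (\ref{main}) lies between (ii) and (iii), so it too is equivalent to Arens regularity.

\begin{co}\label{coNil}
An Arens regular algebra over a commutative linearly compact ring has a cocompact two-sided ideal $N$ with $N^3=0$. In particular, a semiprime algebra $R$ over such a ring is Arens regular if and only if $R^{**}=R$.
\end{co}

\begin{proof}
Take $N=RJ$, with $J$ as in Theorem \ref{thLC}(ii). Then $N^3\subseteq RJ^3=0$. If $R$ is semiprime, then $N=0$, so $R$ is reflexive by Theorem \ref{thD}. The converse is obvious.
\end{proof}

\begin{re}\label{resharp}
The exponent $3$ cannot be lowered. Let $C$ be a complete local noetherian domain and $t$ a nonzero element of its maximal ideal. Let $R$ be the commutative algebra with $C$-basis $1,w,e_1,e_2,\ldots$, where $e_n^2=t^nw$ and all other products of the elements $w,e_n$ are zero. The ideals $J_k=Ct^kw+\sum_{n\geq k}Ce_n$ are cocompact and $J_k^2=Ct^kw$. So $R$ is Arens regular by Theorem \ref{thLC}(iii).

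Now let $J$ be any cocompact submodule and $Q$ the fraction field of $C$. Since $R/J$ contains no infinite direct sum, $Q\otimes J$ has finite codimension $d$ in $Q\otimes R$. It meets the span of $e_1,\ldots,e_{2d+1}$ in dimension at least $d+1$. On this span the multiplication is a nondegenerate form with values in $Qw$, so $J^2\ne0$. Note also that $R$ has diagonal systems of every length $n$: take $x_i=y_i=e_i$ and $\rho$ with $\rho(t^nw)\ne0$.
\end{re}

\section{Arens regularity for algebras over noetherian rings}

For a noetherian ring $C$ and a maximal ideal $\m$, let $E_\m$ be the injective hull of $C/\m$ and $\hat C_\m$ the $\m$-adic completion of $C$. We use the following results of Matlis \cite{Ma}. The module $E_\m$ is artinian, $\End_C(E_\m)=\hat C_\m$, and $E_\m$ is the minimal injective cogenerator over $\hat C_\m$. Moreover $Z=\bigoplus_\m E_\m$, and there are no nonzero homomorphisms between distinct summands. A module is {\em minimax} if it has a finitely generated submodule with artinian quotient.

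The statements about modules in the next lemma are known (compare \cite{K} and \cite{FH}), and we include the short proof.

\begin{lemma}\label{leTwo}
Let $C$ be noetherian and linearly compact. A $C$-module $M$ is linearly compact if and only if it is minimax, and then $\End_C(M)$ is linearly compact. Consequently every cocompact right ideal of a $C$-algebra contains a cocompact two-sided ideal, and Theorem \ref{thLC} holds with two-sided ideals in place of right ideals.
\end{lemma}

\begin{proof}
Minimax modules are clearly linearly compact. If $M$ is linearly compact, Lemma \ref{le0}(ii) gives a finitely generated submodule $M_1$ such that $A=M/M_1$ embeds in some $Z^n$. As $Z$ is artinian, $M$ is minimax.

The module $\End_C(M)$ has a filtration whose three factors embed in $\Hom_C(M_1,M)$, $\Hom_C(A,A)$ and $\Hom_C(A,M_1)$. The first of these embeds in a finite power of $M$, and the second in $(A^*)^n$. Every homomorphism $A\to M_1$ takes values in the largest submodule of finite length of $M_1$, which embeds in some $Z^l$. So the third embeds in $(A^*)^l$. Hence $\End_C(M)$ is linearly compact.

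If $J$ is a cocompact right ideal of $R$, the annihilator $I$ of the right module $R/J$ is a two-sided ideal contained in $J$, and $R/I$ embeds in $\End_C(R/J)$ as a $C$-module.
\end{proof}

For a $C$-algebra $R$ put $\hat R_\m=\hat C_\m\otimes_CR$. By flatness it contains $\hat C_\m$, so it is a $\hat C_\m$-algebra.

\begin{lemma}\label{leLoc}
Let $C$ be noetherian. A $C$-algebra $R$ is Arens regular if and only if the $\hat C_\m$-algebra $\hat R_\m$ is Arens regular for every maximal ideal $\m$.
\end{lemma}

\begin{proof}
We have $C'=\End_C(Z)=\prod_\m\hat C_\m$. Let $e_\m\in C'$ be the projection onto $E_\m$. Extension of scalars, $\rho\mapsto\hat\rho$, identifies $e_\m R^*=\Hom_C(R,E_\m)$ with the dual $(\hat R_\m)^*$ taken over $\hat C_\m$. Each $s\in R^{**}$ is $C'$-linear, so it restricts to an element $s_\m\in(\hat R_\m)^{**}$. These restrictions determine $s$, because $e_\m s(\rho)=s_\m(e_\m\rho)$. Each map $s\mapsto s_\m$ is onto, because $u\in(\hat R_\m)^{**}$ is the restriction of $\rho\mapsto u(e_\m\rho)$.

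Let $\rho\in e_\m R^*$ and $t\in R^{**}$. For $x\in R$ the extension of $\rho x$ is the translate of $\hat\rho$ by $1\otimes x$. Hence the functional $x\mapsto t(\rho x)$ takes values in $E_\m$, and its extension to $\hat R_\m$ is $x\mapsto t_\m(\hat\rho x)$. By (\ref{ap}), $(s\cdot t)_\m=s_\m\cdot t_\m$. In the same way $(s\diamond t)_\m=s_\m\diamond t_\m$. So the two products agree on $R^{**}$ if and only if they agree on every $(\hat R_\m)^{**}$.
\end{proof}

\begin{theorem}\label{thN}
An algebra $R$ over a commutative noetherian ring $C$ is Arens regular if and only if the following two conditions hold for every maximal ideal $\m$ of $C$:

(a) the two-sided ideals $J$ of $\hat R_\m$ for which $\hat R_\m/J$ is a minimax $\hat C_\m$-module have zero intersection;

(b) for one of these ideals, $J^2$ is a finitely generated $\hat C_\m$-module.

\noindent In this case the ideal in (b) can be chosen so that $J^3=0$.
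\end{theorem}

\begin{proof}
By Lemma \ref{leLoc} it suffices to consider $\hat R_\m$ over the linearly compact noetherian ring $\hat C_\m$. There Theorem \ref{thLC} holds for two-sided ideals by Lemma \ref{leTwo}. Its condition (ii) implies (a) and (b) with $J^3=0$, while (a) and (b) imply its condition (iii).
\end{proof}

When $C$ is a field, the following corollary is \cite[Theorem 7.3]{M}.

\begin{co}
An algebra $R$ over a commutative artinian ring is Arens regular if and only if it has a two-sided ideal $J$ such that $J^2=0$ and $R/J$ has finite length.
\end{co}

\begin{proof}
Here the minimax modules are the modules of finite length. In such a module, a downward directed family of submodules with zero intersection contains $0$. Now use condition (iii) of Theorem \ref{thLC} and Lemma \ref{leTwo}.
\end{proof}

\begin{re}
Some restriction on $C$ is necessary in these results. Let $C=\f\oplus V$, where $V$ is an infinite dimensional vector space and $V^2=0$. This local ring equals its $V$-adic completion, and $Z=\Hom_\f(C,\f)$. The polynomial algebra $R=C[x]$ has no cocompact nilpotent ideal, since $R/VR=\f[x]$ is an infinite dimensional domain. Nevertheless $R$ is Arens regular.

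To see this, choose $\varphi_n\in Z$ with linearly independent restrictions to $V$, and define $\rho_0\in R^*$ by $\rho_0(x^n)=\varphi_n$. Then $\ker\rho_0\subseteq VR$. On any finite subset of $R^*$, an element of $R^{**}$ agrees with an element of $R$ \cite[Lemma 2.10(iii)]{M}. Given $s\in R^{**}$, choose $r\in R$ with $(s-r)(\rho_0)=0$. For $\rho\in(VR)^\perp$, an element of $R$ that agrees with $s-r$ on $\{\rho_0,\rho\}$ lies in $VR$, so $(s-r)(\rho)=0$. Thus $R^{**}=R+(VR)^{\perp\perp}$. By (\ref{ap}) the two products agree when one factor is in $R$, and both vanish on $(VR)^{\perp\perp}$ because $(VR)^2=0$.
\end{re}

\end{document}
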